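# Replica exchange matches sequential Monte Carlo uniformly in the number of targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequentially interacting Markov chain Monte Carlo (SIMCMC) was proposed as an iterative substitute for sequential Monte Carlo (SMC), but its variance can be exponentially larger in the number $P$ of target distributions. We prove that this loss disappears when neighbouring chains exchange their states instead of copying them. Under the usual stability condition of SMC theory, with constant $\kappa$, the exchange chain has relaxation time of order $P^2$. When the condition is two-sided, its asymptotic variance equals that of SMC up to a factor depending only on $\kappa$, for every target and every test function. For mixing state-space models, the stationary filtering error after $N$ iterations is of order $N^{-1/2}$ uniformly in the horizon. The same inequalities show that parallel tempering relaxes in $O(P^2)$ sweeps and has autocorrelation time $O(P)$, whatever the number of modes. The bounds are sharp in both parameters: for $P\ge\kappa$, the worst relaxation time is $P^2\exp\{\Theta(\log^2\kappa)\}$.

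*AMS subject classifications.* Primary 65C05, 60J05; secondary 60K35, 62F15.

*Key words.* Markov chain Monte Carlo, parallel tempering, sequential Monte Carlo, spectral gap, state-space models.

## 1. Introduction

Let $\pi_1,\dots,\pi_P$ be probability distributions on $E,E^2,\dots,E^P$, where $E$ is a standard Borel space. The density of $\pi_n$ is $\gamma_n/Z_n$, with $\gamma_n$ computable and $Z_n$ unknown. The task is to estimate the constants $Z_n$ and expectations under each $\pi_n$. In a state-space model, these are the likelihoods and posterior expectations given the first $n$ observations.

SMC does this well [9], but its number of particles must be chosen before the run. Brockwell, Del Moral and Doucet [6] looked for a method that uses only Metropolis–Hastings steps and can be refined indefinitely. Their SIMCMC algorithm runs one chain per target. Chain $n$ proposes to extend a state copied from the past of chain $n-1$. They proved convergence at the Monte Carlo rate, with constants depending on $n$, and found in simulations that SMC is more accurate at equal cost. This leaves the question of whether such a method can be as efficient as SMC when $P$ is large.

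SIMCMC itself cannot. Take constant weights and a stationary symmetric Markov chain on $\{-1,1\}$ with lag-one correlation $\lambda$. By the central limit theorems of [4, 5], the SIMCMC estimate of the mean of the $n$th coordinate has asymptotic variance
$$\sum_{l<n}\binom{2l}{l}\lambda^{2l},$$
whereas SMC gives $\sum_{l<n}\lambda^{2l}$. For $1/2<\lambda<1$, the first sum grows exponentially and the second is bounded. Error bounds uniform in $n$ are proved in [10], at a rate whose exponent depends on the model.

Other iterative methods give up some of the simplicity sought in [6]. Particle MCMC [1, 2] runs a whole SMC algorithm in each iteration, with a number of particles that must be tuned to $P$ and to the model. A single chain moving between levels [23] needs approximate normalizing constants. The particle cascade [21] is a branching system with unbiased likelihood estimates, for which we know of no guarantee uniform in $P$.

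We study the algorithm that keeps the acceptance ratio of SIMCMC but extends the *current* state of chain $n-1$ and hands the displaced state back to that chain. This is replica exchange, or parallel tempering [13], on spaces of growing dimension. We prove three results.

1. Under the standard stability condition for SMC, its relaxation time is of order $P^2$. Under the two-sided condition, its asymptotic variance is equivalent to that of SMC, function by function, with constants free of $P$.
2. Ordinary parallel tempering with $P$ temperatures has relaxation time $O(P^2)$ and autocorrelation time $O(P)$. This holds whenever the corresponding SMC sampler is stable, and also under the usual local mixing conditions for multimodal targets.
3. The constants are of order $\exp\{\Theta(\log^2\kappa)\}$ in the worst case, where $\kappa$ is the stability constant. They are polynomial in $\kappa$ when the temperatures are finely spaced.

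To our knowledge, the correct order in $P$ was not known for parallel tempering under such conditions. Building on Madras and Zheng [18], Woodard, Schmidler and Huber [26] obtained a relaxation time of order $P^3$ sweeps, with a factor exponential in the number of modes. Lee and Shen [15] removed that factor, at the price of a power of $P$ whose degree grows with the imbalance of the mode weights. The round-trip calculations of Syed et al. [24] suggest the orders found here, but assume that energies are refreshed independently between swaps.

The difficulty is that carrying one state across $n$ levels displaces $n$ other states, which can reduce the probability of the configuration by a factor exponential in $n$. Our main observation is that, under the stability condition, each state can be regarded with probability $1/\kappa$ as having descended from level $n$. These states are exchangeable, so they can be permuted without changing the distribution at all. It is then enough to cross the short gaps between them.

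Section 2 describes the algorithm, and Section 3 states the main results. Section 4 treats state-space models, parallel tempering and the lower bound. Section 5 lists what remains open. All proofs are in the Appendix.

## 2. The exchange algorithm

### 2.1. Description

Write $\mathbf x_{|k}$ for the first $k$ coordinates of a path $\mathbf x$, and $\pi_{n|k}$ for the corresponding marginal of $\pi_n$. As in [6], we are given proposal densities $q_n(\mathbf x_{n-1},x_n)$ and weights
$$w_n(\mathbf x_n)=\frac{\gamma_n(\mathbf x_n)}{\gamma_{n-1}(\mathbf x_{n-1})\,q_n(\mathbf x_{n-1},x_n)},\qquad \mathbf x_n=(\mathbf x_{n-1},x_n),$$
where $\mathbf x_0$ is the empty path and $\gamma_0=Z_0=1$. Put $\eta_n=\pi_{n-1}\times q_n$ and assume $\pi_n\ll\eta_n$. Then $\bar w_n:=w_nZ_{n-1}/Z_n$ is the density of $\pi_n$ with respect to $\eta_n$.

The state of the algorithm is one path $\mathbf X_n\in E^n$ for each $n$. An iteration, or *sweep*, is as follows.

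> For $n=P,P-1,\dots,1$:
>
> - Draw $\xi\sim q_n(\mathbf X_{n-1},\cdot)$ and put $\mathbf X_n^*=(\mathbf X_{n-1},\xi)$.
> - With probability $\frac12\{1\wedge w_n(\mathbf X_n^*)/w_n(\mathbf X_n)\}$, replace $(\mathbf X_{n-1},\mathbf X_n)$ by $((\mathbf X_n)_{|n-1},\mathbf X_n^*)$.

Each move is reversible with respect to
$$\Pi=\pi_1\otimes\cdots\otimes\pi_P .$$
With superscripts denoting iterations, the estimates are those of [6]:
$$\widehat\pi_n^{(N)}(f)=\frac1N\sum_{i=1}^Nf(\mathbf X_n^{(i)}),\qquad 
\widehat Z_P^{(N)}=\prod_{n=1}^P\frac1N\sum_{i=1}^Nw_n(\mathbf X_n^{*(i)}).$$

Exchange moves between spaces of different dimensions are not new; see Liang [16], Lyman, Ytreberg and Zuckerman [17] and Weare [25]. Our contribution is the analysis.

### 2.2. Implementation issues

If each path is stored as a stack together with its weights, an exchange takes constant time. Thus $N$ iterations use $NP$ proposals and weight evaluations, as does SMC with $N$ particles. The storage is $P(P+1)/2$ coordinates, however long the run. There is no population size to choose, and no normalizing constant is needed.

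## 3. Convergence results

Let $K$ be the transition operator of one sweep, and let $\|K\|_0$ be its norm on the centred functions in $L^2(\Pi)$. The *relaxation time* is $t_{\rm rel}=1/(1-\|K\|_0)$. The letter $C$ denotes absolute constants, and $C_\kappa$ denotes constants of the form $\exp(C\log^2\kappa)$.

**Assumption A1.** There is $\kappa\ge2$ such that
$$g_{k,n}:=\frac{d\pi_{n|k}}{d\eta_k}\le\kappa,\qquad 1\le k\le n\le P.$$

For $k=n$, this is the bounded weight assumption of [6]. For general $k$, it is the usual bound on the normalized Feynman–Kac semigroup [2, 9]. It does not require the model to forget its past.

For $f\in L^2(\pi_n)$, put $\bar f_k=\pi_n(f\mid\mathbf x_{|k})-\pi_n(f)$ and
$$V_n(f)=\sum_{k=1}^n\pi_n(\bar f_k^2),\qquad 
\sigma^2_{n,\rm SMC}(f)=\sum_{k=1}^n\pi_n(g_{k,n}\bar f_k^2).$$
The second expression is the asymptotic variance of the weighted SMC estimate of $\pi_n(f)$, with multinomial resampling and the same proposals [7, 9].

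**Theorem 3.1.** *Under A1, start the exchange algorithm from $\Pi$. For all $n\le P$, $f\in L^2(\pi_n)$ and $N\ge1$,*
$$\mathbb E\,|\widehat\pi_n^{(N)}(f)-\pi_n(f)|^2\le\frac{C_\kappa V_n(f)}N .$$
*Moreover, $\sqrt N\{\widehat\pi_n^{(N)}(f)-\pi_n(f)\}$ is asymptotically centred normal, with variance $\sigma_n^2(f)$ satisfying*
$$\kappa^{-1}\sigma^2_{n,\rm SMC}(f)\le\sigma_n^2(f)\le C_\kappa V_n(f).$$
*If also $g_{k,n}\ge1/\kappa$ for all $k\le n$, then*
$$\kappa^{-1}\sigma^2_{n,\rm SMC}(f)\le\sigma_n^2(f)\le C_\kappa\,\sigma^2_{n,\rm SMC}(f).$$

**Theorem 3.2.** *Under A1, $t_{\rm rel}\le C_\kappa P^2$. If $\pi_{P|1}$ has no atoms, then also $t_{\rm rel}\ge P^2/(6\kappa)$.*

The $\chi^2$ divergence from $\Pi$ therefore decays at least as fast as $\exp\{-2i/(C_\kappa P^2)\}$ in the iteration number $i$. For example, suppose that $\bar w_n\ge1/\kappa$ and that the initial paths are drawn independently from the proposals. Their density with respect to $\Pi$ is at most $\kappa^{P^2}$, so a burn-in of $C_\kappa P^4$ sweeps suffices. The central limit theorem extends to every initial law absolutely continuous with respect to $\Pi$, since such laws converge to $\Pi$ in total variation.

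Both theorems follow from a general pair of inequalities. A *ladder* consists of distributions $\pi_n$ on standard Borel spaces $E_n$, $0\le n\le P$, and Markov kernels $H_n$ from $E_n$ to $E_{n-1}$. The space $E_0$ is a single point. A *descent from level $n$* is the Markov chain
$$Y_n\sim\pi_n,\qquad Y_{k-1}\sim H_k(Y_k,\cdot),\quad k=n,\dots,1.$$
Let $\nu_{n,k}$ be the law of $Y_k$. For $\kappa\ge2$ and $\delta\ge0$, the ladder is *$(\kappa,\delta)$-stable* if
$$\nu_{n,k}\le\kappa\pi_k\quad\text{and}\quad\nu_{n,n-1}\le e^\delta\pi_{n-1}\qquad\text{for all }k<n.$$
The first condition implies the second with $\delta=\log\kappa$. We write $\Gamma$ for constants of the form
$$\Gamma=\exp\{C\log\kappa\,\log(2+\kappa\delta)\}.$$
Thus one can always take $\Gamma=C_\kappa$, and $\Gamma\le\kappa^C$ when $\delta\le1/\kappa$.

For $0\le k<l\le P$, let $X\sim\Pi$, and let $Y,Y'$ be descents from level $l$, all independent. Define
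$$\mathcal S_{k,l}(F)=\mathbb E\big[\{F(X;Y_k,Y'_l)-F(X;Y'_k,Y_l)\}^2\big],\qquad 
\mathcal S=\sum_{l=1}^P\mathcal S_{l-1,l},$$
where $F(X;a,b)$ is $F$ evaluated after replacing coordinates $k$ and $l$ of $X$ by $a$ and $b$. The form $\mathcal S$ measures the effect of idealized exchanges between neighbouring levels.

For $\Phi(x)=\sum_n\{\phi_n(x_n)-\pi_n(\phi_n)\}$ with $\phi_n\in L^2(\pi_n)$, put
$$v_{k,n}=\operatorname{Var}\big(\mathbb E[\phi_n(Y_n)\mid Y_k]\big),\qquad 
V(\Phi)=\sum_{k=1}^P\Big(\sum_{n=k}^Pv_{k,n}^{1/2}\Big)^2,$$
where $Y$ is a descent from level $n$.

**Theorem 3.3.** *For every $(\kappa,\delta)$-stable ladder, every such $\Phi$ and every $F\in L^2(\Pi)$,*
$$\Pi(\Phi F)^2\le\Gamma\,V(\Phi)\,\mathcal S(F),\tag{3.1}$$
$$\operatorname{Var}_\Pi(F)\le\Gamma P^2\,\mathcal S(F).\tag{3.2}$$

## 4. Applications

### 4.1. State-space models

The following is the classical mixing condition for particle filters [9]. It holds in the two-state example of the Introduction.

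**Assumption A2.** For $n\ge2$, $q_n$ and $w_n$ depend only on $(x_{n-1},x_n)$. There is $\epsilon\in(0,1/2]$ such that $\bar w_n\le1/\epsilon$ for all $n$, and the kernels $Q_n(x,dx')=q_n(x,dx')w_n(x,x')$ satisfy $Q_n(x,\cdot)\ge\epsilon Q_n(z,\cdot)$ for all $x,z$.

**Corollary 4.1.** *Under A2, start the exchange algorithm from $\Pi$. There is a constant $c(\epsilon)$ such that, for all $n\le P$, all $N$ and all functions $f$ of the last coordinate with $|f|\le1$,*
$$\mathbb E\,|\widehat\pi_n^{(N)}(f)-\pi_n(f)|^2\le c(\epsilon)/N .$$
*Moreover, $\sqrt N\log(\widehat Z_P^{(N)}/Z_P)$ is asymptotically centred normal with variance at most $c(\epsilon)P$.*

These are the orders attained by SMC.

### 4.2. Parallel tempering

Now let all the $\pi_k$ live on one space $E$. Let $M_k$ be a $\pi_k$-reversible kernel with nonnegative spectrum, for example a lazy kernel. Write $\mathcal L_k(g)=\langle g,(I-M_k)g\rangle_{\pi_k}$.

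A sweep applies each $M_k$ once to coordinate $k$, and attempts each Metropolis swap of neighbouring coordinates with probability $1/2$. These $2P-1$ moves may be made in any fixed order, including the even–odd order. We consider two alternative assumptions, in which $\tau\ge1$ is an integer and $\kappa\ge2$.

**Assumption A3.** For all $1\le k<n\le P$,
$$\pi_nM_{n-1}^\tau\cdots M_{k+1}^\tau\le\kappa\pi_k,\qquad \pi_{k+1}\le e^\delta\pi_k,$$
where the product is empty if $n=k+1$. In this case put $\theta=1$.

The first condition is A1 for the SMC sampler [11] that starts from $\pi_1$ and makes $\tau$ moves per temperature. No decomposition into modes is involved.

**Assumption A4.** There are finite or countable mixtures $\pi_k=\sum_j\alpha_k(j)\pi_{k,j}$ and a constant $\theta\in(0,1]$ with the following properties.

1. *Local mixing:* $\sum_j\alpha_k(j)\operatorname{Var}_{\pi_{k,j}}(g)\le\tau\mathcal L_k(g)$ for all $k$ and $g$.
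2. *Overlap:* for $k\ge2$, the measure $\omega_{k,j}=\alpha_{k-1}(j)\pi_{k-1,j}\wedge\alpha_k(j)\pi_{k,j}$ has mass at least $\theta\alpha_k(j)$.
3. *Persistence:* $\alpha_n(j)\le\kappa\alpha_k(j)$ and $\alpha_{k+1}(j)\le e^\delta\alpha_k(j)$ for all $k<n$ and all $j$.

This covers partitions into modes, as in [15, 26], and overlapping components, as used for simulated tempering in [12].

**Theorem 4.2.** *Suppose that $M_1$ has spectral gap at least $1/\tau$ and that A3 or A4 holds. Then parallel tempering satisfies*
$$t_{\rm rel}\le\Gamma\,\tau\theta^{-2}P^2 .$$
*When it is started from $\Pi$, for all $n\le P$, $f\in L^2(\pi_n)$ and $N\ge1$,*
$$\mathbb E\,|\widehat\pi_n^{(N)}(f)-\pi_n(f)|^2\le\Gamma\,\tau\theta^{-2}\,\frac{n\operatorname{Var}_{\pi_n}(f)}N .$$

Neither the number of modes nor their smallest weight appears. The second bound is better by a factor of at least $P$ than the one implied by the first.

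### 4.3. A slow example

The dependence on $P$ and $\kappa$ cannot be improved, apart from the value of $C$.

**Theorem 4.3.** *There are absolute constants $c,\kappa_0>0$ with the following property. For all $P\ge\kappa\ge\kappa_0$, there is a parallel tempering chain on a finite space, satisfying the hypotheses of Theorem 4.2 with A3 and $\tau=1$, and a function $f$ with $|f|=1$, such that*
$$t_{\rm rel}\ge e^{c\log^2\kappa}P^2,\qquad\sigma_P^2(f)\ge e^{c\log^2\kappa}P.$$
*The same bounds hold for an instance of the algorithm of Section 2 with $1/\kappa\le g_{k,n}\le\kappa$.*

In the latter instance $\sigma^2_{P,\rm SMC}(f)\le\kappa P$. So the constant $C_\kappa$ in the comparison with SMC is also of the right order.

## 5. Discussion

One chain per target, updated with the acceptance ratio of SIMCMC, reproduces the way the variance of SMC scales with the number of targets. The remaining loss is a factor depending only on the stability constant, and its worst-case order is now determined.

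Three limitations remain. First, the finite-sample variance bounds assume a stationary start. Theorem 3.2 gives a polynomial burn-in, but we have not determined the optimal mixing time from a cold start. Second, stability is measured in the supremum norm, whereas the SMC variance involves only second moments. Third, swaps are lazy, so the theorems do not capture the further gain from nonreversibility on very fine ladders described in [24]. We have also made no attempt to optimize the absolute constants.

## Appendix: Proofs

### A.1. Notation and sweeps

Norms and inner products are those of $L^2(\Pi)$. In both algorithms, $K$ is a product $K_m\cdots K_1$ of self-adjoint Markov operators with $0\le K_j\le I$. Moves on disjoint sets of coordinates commute, so each $K_j$ commutes with all but at most four of the others. Put
$$A_j=I-K_j,\qquad\mathcal E(F)=\sum_j\langle F,A_jF\rangle,\qquad\mathcal D(F)=\|F\|^2-\|KF\|^2 .$$
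Let $T$ be the best constant in $\operatorname{Var}_\Pi(F)\le T\mathcal E(F)$. For centred $\Phi$, let $\|\Phi\|_*$ be the best constant in $|\langle\Phi,F\rangle|\le\|\Phi\|_*\mathcal E(F)^{1/2}$. This is the norm of Kipnis and Varadhan [14].

**Lemma 1.** *We have $T/2\le t_{\rm rel}\le2+50T$. For the stationary chain and centred $\Phi$,*
$$s_N:=\mathbb E\Big(\sum_{i=1}^N\Phi(X^{(i)})\Big)^2\le N\big(2\|\Phi\|^2+100\|\Phi\|_*^2\big).$$
*If $t_{\rm rel}<\infty$, the central limit theorem holds with variance $\sigma^2(\Phi)=\lim s_N/N\ge\|\Phi\|_*^2$.*

*Proof.* We first adapt the proof of the detectability lemma in [3]. Let $F_0=F$, $F_j=K_jF_{j-1}$ and $e_j=\langle F_{j-1},A_jF_{j-1}\rangle$. Since $0\le K_j\le I$,
$$\|F_j-F_{j-1}\|^2\le e_j\le\|F_{j-1}\|^2-\|F_j\|^2,$$
so $\sum_je_j\le\mathcal D(F)$.

Follow $\|A_j^{1/2}F_i\|$ as $i$ runs from $j-1$ to $m$. It starts at $e_j^{1/2}$. It does not increase at step $i$ if $K_i$ commutes with $K_j$, and otherwise it increases by at most $e_i^{1/2}$. Hence $\|A_j^{1/2}KF\|$ is bounded by a sum of at most five terms $e_i^{1/2}$, and each $i$ occurs for at most five values of $j$. This gives
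$$\mathcal E(KF)\le25\,\mathcal D(F).\tag{A.1}$$
Also, $F-KF=\sum_jA_jF_{j-1}$, so Cauchy–Schwarz gives
$$|\langle F-KF,F'\rangle|^2\le\mathcal D(F)\,\mathcal E(F').\tag{A.2}$$

For centred $F$, (A.1) yields $\|KF\|^2\le25T(\|F\|^2-\|KF\|^2)$. Thus $1-\|K\|_0^2\ge1/(1+25T)$ and $t_{\rm rel}\le2+50T$.

Next let $u_0=0$ and $u_j=\Phi+Ku_{j-1}$. Expanding $s_N$, and using $\|u_j\|^2-\|Ku_{j-1}\|^2=\|\Phi\|^2+2\langle\Phi,Ku_{j-1}\rangle$, gives
$$s_N=N\|\Phi\|^2+2\sum_{j<N}\langle\Phi,Ku_j\rangle=\|u_N\|^2+\sum_{j<N}\mathcal D(u_j).$$
By (A.1) and Cauchy–Schwarz, $s_N\le N\|\Phi\|^2+10\|\Phi\|_*(Ns_N)^{1/2}$. This implies the stated bound.

If $t_{\rm rel}<\infty$, the chain is ergodic and the Poisson equation $u-Ku=\Phi$ has a solution in $L^2(\Pi)$. The martingale central limit theorem then applies, with $\sigma^2(\Phi)=\mathcal D(u)$. By (A.2), $\sigma^2(\Phi)\ge\|\Phi\|_*^2$. Finally, summing covariances gives
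$$\|\Phi\|^4/\mathcal E(\Phi)\le\|\Phi\|_*^2\le\sigma^2(\Phi)\le2t_{\rm rel}\|\Phi\|^2,$$
so $T\le2t_{\rm rel}$. ∎

### A.2. Preliminary results

Consider a $(\kappa,\delta)$-stable ladder. Put $\kappa_g=\min(\kappa,e^{g\delta})$, so that $\nu_{l,k}\le\kappa_{l-k}\pi_k$. Define the nondecreasing functions
$$\rho(g)=\prod_{j=1}^{\lceil\log_2g\rceil}5\kappa_{2^j},\qquad\varphi(g)=g^3\rho(g).$$
The next lemma uses the halving recursion of Lee and Shen [15]. It is very wasteful over long distances, but we shall need it mainly over distances of order $\kappa$.

**Lemma 2.** *For $k<l$, we have $\mathcal S_{k,l}\le\rho(l-k)\sum_{k<j\le l}\mathcal S_{j-1,j}$. Consequently,*
$$\sum_{0\le k<l\le P}\frac{\mathcal S_{k,l}(F)}{\varphi(l-k)}\le2\,\mathcal S(F).\tag{A.3}$$

*Proof.* Let $k<h<l$ and $g=l-k$. Take independent descents $Y,Y'$ from level $l$ and $B$ from level $h$. In the definition of $\mathcal S_{k,l}$ we may use $B_h$ as coordinate $h$. Change the contents of sites $(k,h,l)$ in three steps:
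$$(Y_k,B_h,Y'_l)\to(B_k,Y_h,Y'_l)\to(B_k,Y'_h,Y_l)\to(Y'_k,B_h,Y_l).$$

The first step is the exchange defining $\mathcal S_{k,h}$, except that $Y_h$ has law $\nu_{l,h}\le\kappa_g\pi_h$. The mean square increment of $F$ is therefore at most $\kappa_g\mathcal S_{k,h}$. The same holds for the third step. The second step is the exchange defining $\mathcal S_{h,l}$, except that coordinate $k$ has law $\nu_{h,k}\le\kappa_g\pi_k$. By Minkowski's inequality,
$$\mathcal S_{k,l}\le\kappa_g\big(2\mathcal S_{k,h}^{1/2}+\mathcal S_{h,l}^{1/2}\big)^2\le5\kappa_g(\mathcal S_{k,h}+\mathcal S_{h,l}).$$

Taking $h$ to be a midpoint proves the first claim by induction. For (A.3), note that at most $g$ pairs with $l-k=g$ satisfy $k<j\le l$ for a given $j$, and that $\sum_g g^{-2}<2$. ∎

Let $G$ be geometric on $\{1,2,\dots\}$ with parameter $p=1/\kappa$, and put $\mu=\{\mathbb E\varphi(G)^4\}^{1/4}$.

**Lemma 3.** *We have $\mu\le C\kappa^{10}(1+24\kappa\delta)^{\log_2\kappa}\le\Gamma$.*

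*Proof.* Let $b=\log\kappa$ and $s=\lceil\log_2g\rceil$, so that $2^s<2g$. In the sum $\sum_{j\le s}\min(b,2^j\delta)$, the terms with $2^j\delta\le b$ contribute at most $2b$. There are at most $2+\log_2(1+g\delta/b)$ other terms. Since $5^s\le(2g)^3$,
$$\varphi(g)\le8\kappa^4g^6(1+g\delta/b)^{\log_2\kappa}.$$
The variable $G$ is stochastically dominated by $1+\kappa\zeta$, with $\zeta$ standard exponential. Hence $(\mathbb EG^q)^{1/q}\le2q\kappa$ for $q\ge1$. Apply Cauchy–Schwarz, and use this bound with $q=48$ and $q=8\log_2\kappa$. ∎

### A.3. Proof of Theorem 3.3

**Marked sites.** Fix $n$. The following construction uses the splitting device of Nummelin [20]. It plays the role that the indistinguishability of particles plays in moving particle lemmas for disordered exclusion processes [22].

Let $\mathcal M\subset\{0,\dots,n\}$ contain $0$ and $n$, and contain each other site independently with probability $p=1/\kappa$. Its elements are the *marked* sites. Given $\mathcal M$, make the following independent draws.

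- For $k\in\mathcal M$, draw a descent $Y^k$ from level $n$, and put $X_k=Y_k^k$.
- For unmarked $k<n$, draw $X_k$ from the probability measure $(\pi_k-p\nu_{n,k})/(1-p)$.
- For $k>n$, draw $X_k$ from $\pi_k$.

The pairs $(\mathbf 1_{k\in\mathcal M},X_k)$ are independent, and $X\sim\Pi$.

For a permutation $\sigma$ of $\mathcal M$, define $X^\sigma$ by $X_k^\sigma=Y_k^{\sigma(k)}$ at marked sites and $X_k^\sigma=X_k$ elsewhere. Given $\mathcal M$, the descents are independent and identically distributed. Therefore, for any permutations $\sigma,t$ of $\mathcal M$,
$$(X^\sigma,X^{\sigma\circ t})\ \text{has the same conditional law as}\ (X,X^t).\tag{A.4}$$

For marked $k<l$, write $\nabla_{k,l}F=F(X^{(k\,l)})-F(X)$. Condition only on the event that $k$ and $l$ are marked. The other coordinates are then independent with laws $\pi_j$. The two descents involved reach level $l$ with law $\nu_{n,l}\le\kappa\pi_l$. Hence
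$$\mathbb E\big[\mathbf 1_{\{k,l\in\mathcal M\}}(\nabla_{k,l}F)^2\big]\le\kappa^2\mathcal S_{k,l}(F).\tag{A.5}$$

Let $\mathcal C_{k,l}$ be the event that $k<l$ are consecutive marked sites. Its probability is at most $(1-p)^{l-k-1}$.

**Proof of (3.1).** For a descent from level $n$, put
$$\psi_k(y)=\mathbb E[\phi_n(Y_n)\mid Y_k=y]-\pi_n(\phi_n).$$
Then $\psi_0=0$, so
$$\phi_n(X_n)-\pi_n(\phi_n)=\sum_{k<l\le n}\mathbf 1_{\mathcal C_{k,l}}\{\psi_l(X_l)-\psi_k(X_k)\}.$$

Work conditionally on $\mathcal M$, with $k<l$ marked. The Markov property gives $\mathbb E[\psi_l(Y_l)\mid Y_k]=\psi_k(Y_k)$. The vector $X$ depends on $Y^k$ only through $Y^k_k$. Thus, with $\Delta=\psi_l(Y_l^l)-\psi_l(Y_l^k)$,
$$\mathbb E[F(X)\{\psi_l(X_l)-\psi_k(X_k)\}\mid\mathcal M]
=\mathbb E[F(X)\Delta\mid\mathcal M]
=-\tfrac12\mathbb E[\Delta\,\nabla_{k,l}F\mid\mathcal M].$$
The last equality holds because exchanging $Y^k$ and $Y^l$ preserves the law and changes the sign of $\Delta$.

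We have $\mathbb E[\Delta^2\mid\mathcal M]=2v_{l,n}$. Cauchy–Schwarz and (A.5) now give
$$|\operatorname{Cov}_\Pi(\phi_n(x_n),F)|\le\frac\kappa{\sqrt2}\sum_{k<l\le n}v_{l,n}^{1/2}(1-p)^{(l-k-1)/2}\,\mathcal S_{k,l}(F)^{1/2}.$$
Sum over $n$, and apply Cauchy–Schwarz with weights $\varphi(l-k)$. By (A.3),
$$\Pi(\Phi F)^2\le\kappa^2V(\Phi)\,\mathcal S(F)\sum_{g\ge1}(1-p)^{g-1}\varphi(g)\le\kappa^3\mu\,V(\Phi)\,\mathcal S(F).$$
Lemma 3 completes the proof of (3.1).

**Proof of (3.2).** Let $D_n=F-\int F\,\pi_n(dx_n)$, where only the $n$th coordinate is integrated.

*Step 1: refreshing one coordinate.* List the marked sites as $0=k_0<\dots<k_J=n$, and put
$$R=\sum_{j=1}^J\varphi(k_j-k_{j-1}).$$
If $t_j$ transposes $k_{j-1}$ and $k_j$, then $(0\,n)=t_1\cdots t_{J-1}t_Jt_{J-1}\cdots t_1$. By (A.4), Minkowski's inequality and Cauchy–Schwarz,
$$\mathbb E[(\nabla_{0,n}F)^2\mid\mathcal M]\le4R\sum_{j=1}^J\frac{\mathbb E[(\nabla_{k_{j-1},k_j}F)^2\mid\mathcal M]}{\varphi(k_j-k_{j-1})}.$$
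Divide by $R$ and take expectations. By (A.5) and (A.3),
$$\mathbb E[(\nabla_{0,n}F)^2/R]\le8\kappa^2\mathcal S(F).$$

The transposition $(0\,n)$ only replaces $X_n$ by $Y_n^0$, which is an independent draw from $\pi_n$. Moreover, $(\mathcal M,X_1,\dots,X_{n-1})$ is independent of $(Y_n^0,X_n,\dots,X_P)$. With $a_n=\mathbb E[1/R\mid X_1,\dots,X_{n-1}]$, we conclude that
$$\Pi(a_nD_n^2)\le4\kappa^2\mathcal S(F).\tag{A.6}$$

*Step 2: typical configurations.* There are at most $n$ gaps between marked sites. They are independent copies of $G$, except that the last is truncated. So $R$ is stochastically dominated by a sum of $n$ independent copies of $\varphi(G)$. That sum has mean at most $n\mu$ and fourth central moment at most $48n^2\mu^4$. Therefore
$$\mathbb P(R>8n\mu)\le48/(7^4n^2).$$

Let $\Omega_n=\{a_n\ge1/(16n\mu)\}$. This event depends only on the first $n-1$ coordinates. On its complement, the conditional probability of $\{R>8n\mu\}$ exceeds $1/2$. Thus $\Pi(\Omega_n^c)\le96/(7^4n^2)$. Together with (A.6), this gives
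$$\sum_n\Pi(\Omega_n^c)\le\tfrac14,\qquad\Pi(\mathbf 1_{\Omega_n}D_n^2)\le64\,n\kappa^2\mu\,\mathcal S(F).\tag{A.7}$$

*Step 3: removing the constraint.* We use an argument of Martinelli and Toninelli [19]. Let $\mathcal F_n=\sigma(X_n,\dots,X_P)$, with $\mathcal F_{P+1}$ trivial. Since $\Pi$ is a product measure, $\mathbb E[F\mid\mathcal F_n]-\mathbb E[F\mid\mathcal F_{n+1}]=\mathbb E[D_n\mid\mathcal F_n]$. Hence
$$\operatorname{Var}_\Pi(F)=\sum_n\|\mathbb E[D_n\mid\mathcal F_n]\|^2 .$$
Split $D_n$ according to $\Omega_n$, which is independent of $\mathcal F_n$. Conditional Cauchy–Schwarz gives
$$\|\mathbb E[D_n\mid\mathcal F_n]\|^2\le2\,\Pi(\mathbf 1_{\Omega_n}D_n^2)+2\,\Pi(\Omega_n^c)\|D_n\|^2 .$$
Now $\|D_n\|^2\le\operatorname{Var}_\Pi(F)$. By (A.7), the second terms sum to at most $\frac12\operatorname{Var}_\Pi(F)$. It follows that
$$\operatorname{Var}_\Pi(F)\le256\,\kappa^2\mu P^2\,\mathcal S(F),$$
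and Lemma 3 finishes the proof. ∎

Note that $\|\Phi\|^2=\sum_nv_{n,n}\le V(\Phi)$. Combining Theorem 3.3 with Lemma 1 therefore shows that, for $b\ge1$,
$$\mathcal S\le b\,\mathcal E\quad\Longrightarrow\quad t_{\rm rel}\le b\,\Gamma P^2\quad\text{and}\quad s_N\le b\,\Gamma N\,V(\Phi).\tag{A.8}$$

### A.4. The exchange algorithm

*Proof of Theorems 3.1 and 3.2.* Under $\Pi$, the candidate $y=\mathbf X_n^*$ and the current state $x=\mathbf X_n$ have law $\eta_n\otimes\pi_n$. The accepted part of this law is $\frac12m_n$, where
$$m_n(dy,dx)=\{\bar w_n(y)\wedge\bar w_n(x)\}\,\eta_n(dy)\eta_n(dx).$$
This measure is symmetric, so the move is reversible. Its spectrum is nonnegative because of the factor $1/2$. Its Dirichlet form is
$$\mathcal E_n(F)=\tfrac14\int m_n(dy,dx)\,\mathbb E\big[\{F(X;y_{|n-1},x)-F(X;x_{|n-1},y)\}^2\big].\tag{A.9}$$

Let $H_n$ delete the last coordinate, so that $\nu_{n,k}=\pi_{n|k}$. Integrating out the last coordinate in $\pi_{n|k+1}\le\kappa\eta_{k+1}$ gives $\nu_{n,k}\le\kappa\pi_k$. The form $\mathcal S_{n-1,n}$ is the integral in (A.9) with $m_n$ replaced by $\pi_n\otimes\pi_n$. As $\bar w_n\le\kappa$, we have $\pi_n\otimes\pi_n\le\kappa m_n$, and so $\mathcal S\le4\kappa\mathcal E$.

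For $\Phi=f(\mathbf x_n)-\pi_n(f)$, we have $V(\Phi)=V_n(f)$. If $g_{k,n}\ge1/\kappa$, then also $V_n(f)\le\kappa\sigma^2_{n,\rm SMC}(f)$. All the upper bounds, and the central limit theorem, now follow from (A.8) and Lemma 1.

For the lower bound on the variance, put $h_{k,n}=d\pi_{n|k}/d\pi_k$, so that $g_{k,n}=\bar w_kh_{k,n}$. Let $d_k=h_{k,n}\bar f_k$ for $k\le n$ and $d_k=0$ for $k>n$. Set
$$F=\sum_{l=1}^P\sum_{k\le l}d_k\big((\mathbf x_l)_{|k}\big),\qquad\Sigma=\sum_k\pi_k(d_k^2).$$
An accepted move at level $l$ changes $F$ by $d_l(y)-d_l(x)$. Both marginals of $m_l$ are at most $\pi_l$, so $\mathcal E(F)\le\Sigma$. By independence of the levels,
$$\langle\Phi,F\rangle=\sum_{k\le n}\pi_n(\bar f_kd_k)=\Sigma .$$
Lemma 1 therefore gives
$$\sigma_n^2(f)\ge\Sigma\ge\kappa^{-1}\sum_{k\le n}\pi_k(\bar w_kd_k^2)=\kappa^{-1}\sigma^2_{n,\rm SMC}(f).$$

Finally, if $\pi_{P|1}$ has no atoms, choose $u:E\to\{-1,1\}$ with $\pi_{P|1}(u)=0$. Let $F=\sum_ll\,u((\mathbf x_l)_{|1})$. Every move changes $F$ by at most $2$, so $\mathcal E(F)\le P$. Since $\pi_{P|1}\le\kappa\pi_{l|1}$, we have $\operatorname{Var}_{\pi_{l|1}}(u)\ge1/\kappa$, and so $\operatorname{Var}_\Pi(F)\ge P^3/(3\kappa)$. Lemma 1 gives $t_{\rm rel}\ge P^2/(6\kappa)$. ∎

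*Proof of Corollary 4.1.* For $k<n$, the function $h_{k,n}$ is proportional to $Q_{k+1}\cdots Q_n1(x_k)$. Any two of its values have ratio at most $1/\epsilon$, and its mean is one. Thus $h_{k,n}\le1/\epsilon$, and A1 holds with $\kappa=\epsilon^{-2}$.

Under $\pi_n$, the path is a Markov chain whose transitions $R_k(x,dx')$ are proportional to $Q_k(x,dx')h_{k,n}(x')$. They satisfy $R_k(x,\cdot)\ge\epsilon^2R_k(z,\cdot)$. Hence, if $\phi_n$ depends only on the last coordinate,
$$v_{k,n}^{1/2}\le(1-\epsilon^2)^{n-k}\operatorname{osc}(\phi_n).\tag{A.10}$$
In particular, $V_n(f)\le4\epsilon^{-2}$, which proves the first claim.

For the second, put $\varepsilon_n=N^{-1}\sum_i\{\bar w_n(\mathbf X_n^{*(i)})-1\}$. The sweep is in decreasing order, so $\mathbf X_n^{*(i)}$ extends $\mathbf X_{n-1}^{(i-1)}$. The conditional mean of its normalized weight is $h_{n-1,n}(\mathbf X_{n-1}^{(i-1)})$, with $h_{0,1}=1$. Therefore $N\sum_n\varepsilon_n$ is the sum of a martingale with variance at most $\kappa PN$ and of $\sum_i\Phi(X^{(i-1)})$, where
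$$\Phi=\sum_{n=1}^{P-1}\{h_{n,n+1}(\mathbf x_n)-1\}.$$
By (A.10), $V(\Phi)\le P\epsilon^{-6}$.

The Poisson equation and the martingale central limit theorem show that $\sqrt N\sum_n\varepsilon_n$ is asymptotically centred normal. By (A.8), its limiting variance is at most $c(\epsilon)P$. Each $\varepsilon_n$ is likewise $O_{\mathbb P}(N^{-1/2})$, so
$$\log(\widehat Z_P^{(N)}/Z_P)=\sum_n\log(1+\varepsilon_n)=\sum_n\varepsilon_n+O_{\mathbb P}(1/N).\qquad∎$$

### A.5. Parallel tempering

*Proof of Theorem 4.2.* Extend $\mathcal L_k$ to functions on $E^P$ by integrating over the other coordinates. The swap of levels $k-1$ and $k$ has Dirichlet form
$$\mathcal W_k(F)=\tfrac14\int m_k(dx,dy)\,\mathbb E[\{F(X;x,y)-F(X;y,x)\}^2],$$
where now $m_k=(\pi_{k-1}\otimes\pi_k)\wedge(\pi_k\otimes\pi_{k-1})$. Thus $\mathcal E=\sum\mathcal L_k+\sum\mathcal W_k$.

The assumption on $M_1$ gives $\mathcal S_{0,1}\le2\tau\mathcal L_1$. For $\Phi=f(x_n)-\pi_n(f)$, we have $V(\Phi)\le n\operatorname{Var}_{\pi_n}(f)$. By (A.8), it suffices to construct a stable ladder with $\mathcal S\le C\kappa\tau\theta^{-2}\mathcal E$.

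*Under A3.* For $k\ge2$, take $H_k=M_{k-1}^\tau$. The ladder is $(\kappa,\delta)$-stable because $M_k$ preserves $\pi_k$. For descents $Y,Y'$ from level $k$, change the contents of sites $(k-1,k)$ as follows:
$$(Y_{k-1},Y'_k)\to(Y_k,Y'_k)\to(Y'_k,Y_k)\to(Y'_{k-1},Y_k).$$
We have $\pi_k\le\kappa\pi_{k-1}$ and $I-M_{k-1}^\tau\le\tau(I-M_{k-1})$. So the first and third steps each have mean square increment at most $2\kappa\tau\mathcal L_{k-1}$. As $\pi_k\otimes\pi_k\le\kappa m_k$, the second has mean square increment at most $4\kappa\mathcal W_k$. Hence
$$\mathcal S_{k-1,k}\le12\kappa(\tau\mathcal L_{k-1}+\mathcal W_k).$$

*Under A4.* Adjoin the component label to the state, so that level $k$ has law $\alpha_k(j)\pi_{k,j}(dx)$. Let $H_k$ keep $j$ and draw a new point from $\pi_{k-1,j}$. Persistence says that this ladder is $(\kappa,\delta)$-stable. We apply Theorem 3.3 only to functions that ignore the labels.

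For a descent $Y$ from level $k\ge2$ with label $j$, draw a conditionally independent point $U$ from the normalization of $\omega_{k,j}$. Define $U'$ from $Y'$ in the same way. By the overlap condition, the joint law of the label and $U$ is at most $\theta^{-1}\omega_{k,j}$. Use the steps
$$(Y_{k-1},Y'_k)\to(U,Y'_k)\to(U,U')\to(U',U)\to(U',Y_k)\to(Y'_{k-1},Y_k).$$

For $l\in\{k-1,k\}$, the law of $(Y_l,U)$ is at most $\theta^{-1}\sum_j\alpha_l(j)\pi_{l,j}\otimes\pi_{l,j}$, and the law of $U$ is at most $\theta^{-1}\pi_l$. Primed variables are independent of unprimed ones. The mean square increments are therefore bounded as follows:

- steps one and five, by $2\tau\theta^{-1}\mathcal L_{k-1}$ each;
- steps two and four, by $2\tau\theta^{-2}\mathcal L_k$ each;
- step three, by $4\theta^{-2}\mathcal W_k$.

Thus $\mathcal S_{k-1,k}\le20\tau\theta^{-2}(\mathcal L_{k-1}+\mathcal L_k+\mathcal W_k)$, as required. ∎

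### A.6. The lower bound

We make every displaced state improbable and show that a long displacement forces logarithmically many others. This idea appears in [15] for an auxiliary chain on mode labels, and is related to the combinatorics of the East model [8]. Here the obstruction is repeated periodically, so that its cost multiplies the diffusive one.

Let $r\ge1$ and $L=2\cdot4^r$. Consider an interval $W$ of $L$ sites, each holding a particle with a colour in $\mathbb Z/L\mathbb Z$. Site $k$ is the *home* of the colour $k\bmod L$, and it is a *defect* if it holds another colour. A *step* either swaps two neighbouring particles or replaces the particle at an end of $W$ by a new one. Steps are reversible.

**Lemma 4.** *Let $I\subset W$ be an interval of $4^s$ sites. Suppose that, during a sequence of steps, a particle whose colour has no home in $I$ visits both ends of $I$. Then at some time in that sequence, $I$ contains at least $s+1$ defects.*

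*Proof.* For $s=0$, the particle itself is a defect. For $s\ge1$, suppose that $I$ never contains more than $s$ defects. Divide $I$ into consecutive quarters $I_1,\dots,I_4$. Restrict attention to a period in which the particle crosses $I_2\cup I_3$ without leaving it.

By induction, there are times $t$ and $t'$ in this period at which $I_2$ and $I_3$, respectively, contain $s$ defects. These are then all the defects of $I$. Reversing time if necessary, assume $t<t'$.

At time $t$, every site of $I\setminus I_2$ holds its own colour, and $I_2$ holds our particle. So some colour $u$ with home in $I_2$ is absent from $I$. At time $t'$, that home holds the colour $u$. In between, a particle of colour $u$ has entered $I$ at an end and crossed $I_1$ or $I_4$. By induction, that quarter contains $s$ defects at some intermediate time. Our first particle is then a further defect in $I_2\cup I_3$, which is a contradiction. ∎

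Call $W$ *calm* if it has at most $r$ defects. A particle in a calm $W$ is *left* if it can be brought to the left end by steps that keep $W$ calm. By reversibility, a step between calm configurations preserves this property, and its negation, for every particle that stays in $W$.

The particle at the left end is left. The particle at the right end is not: its colour has no home in one half of $W$, and Lemma 4 applies to that half.

*Proof of Theorem 4.3.* Take the largest $r$ with $L^3\le\kappa$. Then $r$ and $\log L$ are both of order $\log\kappa$. A state consists of a colour and a sign $s\in\{-1,1\}$. Under $\pi_k$, the sign is uniform and independent of the colour. The colour $k\bmod L$ has weight $1$, and every other colour has weight $1/\kappa$. Thus $\pi_n\le\kappa\pi_k$ for all $n,k$.

Let $M_1$ draw independently from $\pi_1$, and let $M_k=I$ for $k\ge2$. Assumption A3 holds with $\tau=1$ and $\delta=\log\kappa$.

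Starting at site $2$, divide the sites into consecutive windows of length $L$, leaving fewer than $L$ sites at the top. Under $\Pi$, defects are independent and have probability at most $L/\kappa\le L^{-2}$. So a window fails to be calm with probability at most $L^{-r-1}$.

Let $c_k$ be the number of windows lying entirely to the left of site $k$. Add one if $k$ lies in a calm window and its particle is not left. Put
$$F=\sum_{k=1}^Pc_ks_k .$$
The $c_k$ depend only on the colours. Since $P\ge L^3$, we have $c_k\ge P/(4L)$ for $k\ge P/2$. Hence
$$\operatorname{Var}_\Pi(F)\ge\frac{P^3}{32L^2},\qquad\langle s_P,F\rangle\ge\frac P{4L}.$$

Local moves do not change $F$, because $c_1=0$ and site $1$ lies in no window. A swap does not change $F$ either, provided the windows it touches are calm before and after it. Indeed, every particle then keeps its coefficient. For particles staying in a window, this is the invariance noted above. For the two particles exchanged across the boundary of a window, the coefficients on the two sides of that boundary are equal.

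Any swap changes $F$ by at most $4L$ and touches at most two windows. By stationarity,
$$\mathcal E(F)\le P\cdot\tfrac12(4L)^2\cdot4L^{-r-1}=32PL^{1-r}.$$
With $f$ the sign, Lemma 1 gives
$$t_{\rm rel}\ge2^{-11}L^{r-3}P^2,\qquad\sigma_P^2(f)\ge2^{-9}L^{r-3}P.$$
These are the required bounds for large $\kappa$.

For the algorithm of Section 2, take $q_1=\pi_1$, let $q_n$ repeat the last coordinate, and use the weights $\pi_n/\pi_{n-1}$ for $n\ge2$. Then $1/\kappa\le g_{k,n}\le\kappa$. The moves at levels $n\ge2$ are the swaps just studied, and the move at level $1$ does not change $F$. The same proof applies. ∎

## References

[1] Andrieu, C., Doucet, A. and Holenstein, R. (2010). Particle Markov chain Monte Carlo methods. *J. R. Stat. Soc. B* **72** 269–342.

[2] Andrieu, C., Lee, A. and Vihola, M. (2018). Uniform ergodicity of the iterated conditional SMC and geometric ergodicity of particle Gibbs samplers. *Bernoulli* **24** 842–872.

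[3] Anshu, A., Arad, I. and Vidick, T. (2016). Simple proof of the detectability lemma and spectral gap amplification. *Phys. Rev. B* **93** 205142.

[4] Bercu, B., Del Moral, P. and Doucet, A. (2009). A functional central limit theorem for a class of interacting Markov chain Monte Carlo methods. *Electron. J. Probab.* **14** 2130–2155.

[5] Bercu, B., Del Moral, P. and Doucet, A. (2012). Fluctuations of interacting Markov chain Monte Carlo methods. *Stochastic Process. Appl.* **122** 1304–1331.

[6] Brockwell, A., Del Moral, P. and Doucet, A. (2010). Sequentially interacting Markov chain Monte Carlo methods. *Ann. Statist.* **38** 3387–3411.

[7] Chopin, N. (2004). Central limit theorem for sequential Monte Carlo methods and its application to Bayesian inference. *Ann. Statist.* **32** 2385–2411.

[8] Chung, F., Diaconis, P. and Graham, R. (2001). Combinatorics for the East model. *Adv. in Appl. Math.* **27** 192–206.

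[9] Del Moral, P. (2004). *Feynman–Kac Formulae*. Springer, New York.

[10] Del Moral, P. and Doucet, A. (2010). Interacting Markov chain Monte Carlo methods for solving nonlinear measure-valued equations. *Ann. Appl. Probab.* **20** 593–639.

[11] Del Moral, P., Doucet, A. and Jasra, A. (2006). Sequential Monte Carlo samplers. *J. R. Stat. Soc. B* **68** 411–436.

[12] Ge, R., Lee, H. and Risteski, A. (2018). Simulated tempering Langevin Monte Carlo II: An improved proof using soft Markov chain decomposition. arXiv:1812.00793.

[13] Geyer, C. J. (1991). Markov chain Monte Carlo maximum likelihood. In *Computing Science and Statistics: Proc. 23rd Symp. on the Interface* 156–163.

[14] Kipnis, C. and Varadhan, S. R. S. (1986). Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. *Comm. Math. Phys.* **104** 1–19.

[15] Lee, H. and Shen, Z. (2023). Improved bound for mixing time of parallel tempering. arXiv:2304.01303.

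[16] Liang, F. (2003). Use of sequential structure in simulation from high-dimensional systems. *Phys. Rev. E* **67** 056101.

[17] Lyman, E., Ytreberg, F. M. and Zuckerman, D. M. (2006). Resolution exchange simulation. *Phys. Rev. Lett.* **96** 028105.

[18] Madras, N. and Zheng, Z. (2003). On the swapping algorithm. *Random Structures Algorithms* **22** 66–97.

[19] Martinelli, F. and Toninelli, C. (2019). Towards a universality picture for the relaxation to equilibrium of kinetically constrained models. *Ann. Probab.* **47** 324–361.

[20] Nummelin, E. (1978). A splitting technique for Harris recurrent Markov chains. *Z. Wahrsch. Verw. Gebiete* **43** 309–318.

[21] Paige, B., Wood, F., Doucet, A. and Teh, Y. W. (2014). Asynchronous anytime sequential Monte Carlo. arXiv:1407.2864.

[22] Quastel, J. (2006). Bulk diffusion in a system with site disorder. *Ann. Probab.* **34** 1990–2036.

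[23] Sinclair, A. and Jerrum, M. (1989). Approximate counting, uniform generation and rapidly mixing Markov chains. *Inform. and Comput.* **82** 93–133.

[24] Syed, S., Bouchard-Côté, A., Deligiannidis, G. and Doucet, A. (2022). Non-reversible parallel tempering: A scalable highly parallel MCMC scheme. *J. R. Stat. Soc. B* **84** 321–350.

[25] Weare, J. (2007). Efficient Monte Carlo sampling by parallel marginalization. *Proc. Natl. Acad. Sci. USA* **104** 12657–12662.

[26] Woodard, D. B., Schmidler, S. C. and Huber, M. (2009). Conditions for rapid mixing of parallel and simulated tempering on multimodal distributions. *Ann. Appl. Probab.* **19** 617–640.
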